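\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Area}{Area}
\renewcommand{\H}{\mathbb H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\from}{\colon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{The least genus of a surface subgroup with a prescribed finite quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57K32; Secondary 20H10, 20E26, 20F65}
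\keywords{Surface subgroups, Kleinian groups, finite quotients, branched surfaces}

\begin{document}

\begin{abstract}
Lafont, Rao and Sun showed that each finite quotient of a finite covolume Kleinian group $G$ is the image of a closed quasi-Fuchsian surface subgroup. We determine how large the genus has to be. Over all quotients of order at most $N$, the worst case is asymptotic to $\frac12\log\log N/\log\log\log N$, whatever the group $G$. The genus stays bounded for solvable quotients. If $G$ has cusps, it stays bounded for all finite quotients once accidental parabolics are allowed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A finite covolume Kleinian group $G$ has many surface subgroups, by work of Kahn--Markovi\'c~\cite{KM12b}, Cooper--Futer~\cite{CF19} and Kahn--Wright~\cite{KW21}. It also has many finite quotients, by work of Agol~\cite{Ago13} and Wise~\cite{Wis21}. Surface subgroups in this paper are always closed and orientable, of genus at least two.

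Lafont--Rao--Sun~\cite{LRS26} recently related the two families. Given an epimorphism $\rho\from G\to F$ onto a finite group and a subgroup $A<F$, they find a quasi-Fuchsian surface subgroup $H$ with $\rho(H)=A$. Their theorem does not bound the genus of $H$. For $A=F$, their construction starts from a subsurface of genus at least $|F|/2$ and closes it up with good pants.

In this paper we find the optimal bound, which is far smaller than $|F|$.

\begin{theorem}\label{main}
For every finite covolume Kleinian group $G$ there is a constant $C$ with the following property. Let $\rho\from G\to F$ be an epimorphism onto a finite group, and let $A<F$ have index $m$. If $g\ge Cm$ is an integer and
\[
\log|A|\le\Big(\frac{g}{Cm}\Big)^{2g},
\]
then $\rho(H)=A$ for some quasi-Fuchsian surface subgroup $H<G$ of genus at most $g$.
\end{theorem}

In particular, genus $O\big(m+\log\log(3|A|)\big)$ always suffices. The linear dependence on $m$ cannot be improved (Remark~\ref{rem:linear}). For $A=F$, the theorem is sharp up to the value of $C$.

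\begin{theorem}\label{lower}
For every finite covolume Kleinian group $G$ there is a constant $C$ with the following property. For each $g\ge2$ there is an epimorphism $\rho\from G\to F$ with
\[
\log|F|\le(Cg)^{2g}
\]
such that $\rho(H)\ne F$ for all surface subgroups $H<G$ of genus at most $g$ without parabolics.
\end{theorem}

Let $g_G(N)$ be the least $g$ such that every epimorphism from $G$ onto a group of order at most $N$ remains surjective on some quasi-Fuchsian surface subgroup of genus at most $g$.

\begin{corollary}\label{asymptotic}
For every finite covolume Kleinian group $G$,
\[
g_G(N)\sim\frac12\cdot\frac{\log\log N}{\log\log\log N}\qquad\text{as }N\to\infty .
\]
\end{corollary}

Large alternating groups are responsible for all of this growth. A group \emph{involves} $\Alt(n)$ if one of its subgroups maps onto the alternating group $\Alt(n)$.

\begin{theorem}\label{sections}
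For every finite covolume Kleinian group $G$ there is a constant $C$ with the following property. For each $n\ge5$, each subgroup $G_1<G$ of finite index $m$ contains a quasi-Fuchsian surface subgroup $H$ of genus at most $Cmn$ that surjects onto every quotient of $G_1$ not involving $\Alt(n)$.
\end{theorem}

Thus one surface subgroup surjects onto all solvable quotients of $G$. Also, $\Sym(n)$ does not involve $\Alt(n+1)$ for $n\ge2$. So a finite volume hyperbolic $3$-manifold contains one immersed quasi-Fuchsian surface of genus $O(n)$ that has a unique elevation to every connected cover of degree at most $n$. This strengthens \cite[Corollary~1.2]{LRS26}.

When $G$ is cocompact, Theorem~\ref{lower} applies to all surface subgroups. In every other case the hypothesis on parabolics is necessary.

\begin{theorem}\label{parabolic}
If the finite covolume Kleinian group $G$ is not cocompact, there is an integer $g_0$ such that every finite quotient of $G$ is the image of a surface subgroup of genus $g_0$.
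\end{theorem}

Theorems~\ref{main} and~\ref{sections} both come from the next statement, in which the surfaces are chosen before the quotient.

\begin{theorem}\label{main2}
Let $G$ be a finite covolume Kleinian group. There are constants $c_0$ and $k_0\ge7$ such that each subgroup $G_1<G$ of finite index $m$ has a subgroup $P$ and an integer $3\le h\le c_0m$ with the following property. For every $k\ge k_0$ there are at least $(k/3)^{2k(h-1)}$ distinct normal subgroups $P_\sigma\lhd P$ with quotient $\Alt(k)$ or $\Sym(k)$, and for each of them a quasi-Fuchsian surface subgroup $H_\sigma<G_1$ of genus at most $k(h-1)+c_0m$, such that every normal subgroup $N\lhd G_1$ satisfies
\[
H_\sigma N=G_1\qquad\text{or}\qquad N\cap P\subset P_\sigma .
\]
\end{theorem}

Our main tool is a branched surface, built once for $G$, whose fundamental group maps onto $G$ and which carries only quasi-Fuchsian surfaces. The only input from the good pants theory is the ubiquity of quasi-Fuchsian surfaces, so the proof is independent of \cite{LRS26}. The surfaces of \cite{LRS26} are nearly geodesic, and we do not claim this for ours.

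Cutting and regluing surfaces along a common curve is an idea of Cooper--Long--Reid~\cite{CLR94}. Masters~\cite{Mas06} and Kahn--Markovi\'c~\cite{KM12a} combined it with finite covers to produce many surface subgroups, and it is used in \cite[Remark~5.2]{LRS26}. We need a version in which two surfaces may share a nonabelian free group. For right-angled reflection groups, Masters~\cite{Mas08} had earlier embedded any finitely generated free subgroup in a surface subgroup, in the cocompact case.

The proof of Theorem~\ref{lower} refines the count of surface subgroups due to Kahn--Markovi\'c~\cite{KM12a} and, with cusps, Han--Rao--Wan~\cite{HRW26}. It combines this count with effective separability in the style of Hagen--Patel~\cite{HP16}. Theorem~\ref{parabolic} uses the tubing construction of Freedman--Freedman~\cite{FF98} and Cooper--Long~\cite{CL01}.

\vspace{6pt}
\noindent\textbf{Organization.}
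Section~\ref{sec:pre} collects facts about quasi-Fuchsian surfaces, covers and alternating groups. The branched surface is built in Section~\ref{sec:branched}, and Theorem~\ref{main2} is proved in Section~\ref{sec:closed}. Section~\ref{sec:main} deduces Theorems~\ref{main} and~\ref{sections}. Section~\ref{sec:lower} proves Theorem~\ref{lower} and Corollary~\ref{asymptotic}, and Section~\ref{sec:par} proves Theorem~\ref{parabolic}. The incompressibility of the carried surfaces is checked in Appendix~\ref{app}.

\section{Preliminaries}\label{sec:pre}

Throughout, $G<\PSL_2(\C)$ is a lattice, possibly with torsion, and $o\in\H^3$ is a basepoint.

\subsection{Quasi-Fuchsian surfaces}

Let $EG$ be a contractible complex with a free cellular $G$-action, and put $\E=\H^3\times EG$ and $\M=\E/G$. When $G$ is torsion-free, the reader may replace $\M$ by $\H^3/G$. A map from a connected surface $T$ to $\M$ induces a homomorphism $\pi_1(T)\to G$ and an equivariant \emph{developing map} $\widetilde T\to\H^3$.

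A \emph{quasi-Fuchsian surface} is a connected oriented hyperbolic surface of finite area, with a map to $\M$ whose developing map is a quasi-isometric embedding. Its fundamental group then injects onto a quasi-Fuchsian subgroup $H<G$, and all torsion-free quasi-Fuchsian subgroups arise in this way. The limit set $\Lambda(H)$ is an oriented Jordan curve, identified with $\partial\H^2$.

\begin{theorem}[{\cite{KM12b}, \cite[Theorems 1.1 and 1.2]{CF19}}]\label{ubiquity}
Any two open round discs in $S^2$ with disjoint closures are separated by the limit set of a closed quasi-Fuchsian surface. If $G$ is not cocompact, they are also separated by the limit set of a quasi-Fuchsian surface with cusps.
\end{theorem}

The cited results concern manifolds, and we apply them to a torsion-free subgroup of finite index. The next lemma is standard; see \cite{SS92}.

\begin{lemma}\label{lem:intersection}
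Let $S_\pm$ be quasi-Fuchsian surfaces with groups $H_\pm$ and developing maps $\phi_\pm$. Suppose that $S_+$ is closed, and put $\Gamma=H_+\cap H_-$.
\begin{enumerate}
\item For each $D$, the points within distance $D$ of both $\phi_+(\H^2)$ and $\phi_-(\H^2)$ lie at bounded distance from $\Gamma o$.
\item The group $\Gamma$ is convex cocompact, and $\Lambda(\Gamma)=\Lambda(H_+)\cap\Lambda(H_-)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The image of $S_+$ in $\H^3/G$ is compact, and the cusps of $S_-$ leave every compact set. So a point as in (1) is at bounded distance from $h_+o$ and $h_-o$ for some $h_\pm\in H_\pm$. The element $h_+^{-1}h_-$ takes finitely many values, and two pairs with the same value differ by an element of $\Gamma$. This proves (1). Part (2) follows because the sets $\phi_\pm(\H^2)$ are quasiconvex.
\end{proof}

\subsection{Covers of surfaces}

Let $S$ be a connected oriented hyperbolic surface of finite area. The cover associated to a nontrivial finitely generated subgroup of infinite index without parabolics consists of a compact convex core and finitely many funnels. If the subgroup is cyclic, the core is a closed geodesic.

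\begin{lemma}\label{lem:cover}
Let $Z_1,\dots,Z_s$ be such covers, with cores $K_1,\dots,K_s$, and let $R>0$. There is a connected finite cover $\widehat S\to S$ in which the closed $R$-neighborhoods of the $K_i$ embed disjointly, compatibly with the maps to $S$, so that $\widehat S\setminus\bigcup K_i$ is connected.
\end{lemma}

\begin{proof}
Each funnel contains infinitely many disjoint half-planes at distance greater than $R$ from the core. Take such half-planes in two funnels, and lift them to half-planes $E,E'\subset\H^2=\widetilde S$. A high power $y$ of a suitable hyperbolic element of $\pi_1(S)$ maps the closure of $\H^2\setminus E'$ into the interior of $E$. Remove the two half-planes from the funnels and glue in the strip $E\cap yE'$. The result is complete and maps to $S$ by a local isometry, so it is again a cover.

Join all the funnels in a chain in this way. We obtain a connected cover $Z$ with finitely generated fundamental group. Consider the compact subset of $Z$ formed by the $R$-neighborhoods of the cores, together with arcs through the strips that join all their collars and avoid the cores. By Scott's theorem~\cite{Sco78}, it embeds in a finite cover $\widehat S$ through which $Z\to S$ factors. Every component of $\widehat S\setminus\bigcup K_i$ contains one of the collars, so there is only one component.
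\end{proof}

\subsection{Alternating quotients}

Let $S$ be a closed orientable surface of genus $h\ge3$, and let $c$ be a nonseparating simple closed curve through the basepoint. Let $P<\pi_1(S)$ be the fundamental group of $S$ cut along $c$. Call a homomorphism $\sigma\from\pi_1(S)\to\Sym(k)$ \emph{admissible} if $\sigma(c)$ is a $(k-2)$-cycle and $\sigma(P)\supset\Alt(k)$.

\begin{lemma}\label{lem:count}
There is an absolute constant $k_0\ge7$ such that, for $k\ge k_0$, the admissible homomorphisms give at least $(k/3)^{2k(h-1)}$ distinct subgroups $P\cap\ker\sigma$.
\end{lemma}

\begin{proof}
Choose standard generators $a_1,b_1,\dots,a_h,b_h$ with $a_1=c$ and $P=\langle a_1,a_2,b_2,\dots,a_h,b_h\rangle$. Fix a $(k-2)$-cycle $\tau$. By Frobenius's formula, a permutation $w$ is a product of $h-1$ commutators in $(k!)^{2h-3}\sum_\chi\chi(w)\chi(1)^{3-2h}$ ways, where $\chi$ runs over the irreducible characters. Also $\sum_b\chi([\tau,b]^{-1})=k!\,|\chi(\tau)|^2/\chi(1)$. So the number of homomorphisms with $\sigma(a_1)=\tau$ is
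\[
(k!)^{2h-2}\sum_\chi\frac{|\chi(\tau)|^2}{\chi(1)^{2h-2}}\ \ge\ (k!)^{2h-2}.
\]
The restriction $\sigma|_P$ determines $\sigma(b_1)$ up to the centralizer of $\tau$, which has order less than $2k$. Hence there are at least $(k!)^{2h-2}/(2k)$ restrictions.

Two random permutations generate a group containing $\Alt(k)$ with probability $1-O(1/k)$ \cite{Bab89}. Applying this to the pairs $(a_2,b_2)$ and $(a_3,b_3)$, we see that only $O(k^{-2})(k!)^{2h-2}$ restrictions have image not containing $\Alt(k)$. For large $k$, at least $(k!)^{2h-2}/(4k)$ restrictions therefore come from admissible homomorphisms.

Since $k\ge7$, two of these with the same kernel are conjugate by a permutation, which must commute with $\tau$. The number of kernels is thus at least $(k!)^{2h-2}/(8k^2)$. As $k!\ge(k/e)^k$, this exceeds $(k/3)^{2k(h-1)}$ for large $k$, uniformly in $h$.
\end{proof}

The following argument goes back to P.~Hall~\cite{Hal36}.

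\begin{lemma}\label{lem:hall}
Let $k\ge5$. A finite group with $J$ distinct normal subgroups, each with quotient $\Alt(k)$ or $\Sym(k)$, has order at least $(k!/2)^J$.
\end{lemma}

\begin{proof}
Call the subgroups $N_1,\dots,N_J$. None contains another, since proper quotients of $\Alt(k)$ and $\Sym(k)$ have order at most two. So for $i\ne j$ the image of $N_i$ modulo $N_j$ contains $\Alt(k)$. The iterated commutator of $N_1,\dots,N_{j-1}$ lies in their intersection, and $\Alt(k)$ is perfect. Hence the image of $N_1\cap\dots\cap N_{j-1}$ modulo $N_j$ also contains $\Alt(k)$. Now multiply the successive indices.
\end{proof}

\section{The branched surface}\label{sec:branched}

The branched surfaces we use have a single branch circle. Let $S_0,S_1,\dots$ be finitely many connected oriented surfaces, each with an oriented nonseparating simple closed curve. Identify these curves to one circle $\alpha$, and call the resulting complex $B$. Its basepoint is taken on $\alpha$.

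Cutting $S_i$ along $\alpha$ gives a connected surface $U_i$ with two boundary circles. We call them \emph{left} and \emph{right}, according to the side of $\alpha$ on which $U_i$ lies. A surface \emph{carried} by $B$ is made from finitely many finite covers of the $U_i$ by gluing some left circles to right circles, in pairs, using isomorphisms of covers of $\alpha$. It is oriented and comes with a map to $B$.

\begin{theorem}\label{thm:branched}
There are closed surfaces $S_0$ and $S_1$, of genus at least $3$ and $2$ respectively, and a map $B=S_0\cup_\alpha S_1\to\M$ such that:
\begin{enumerate}
\item the induced homomorphism $\theta\from\pi_1(B)\to G$ is surjective;
\item every connected surface without boundary carried by $B$ is quasi-Fuchsian.
\end{enumerate}
If $G$ is not cocompact, we may moreover arrange that the map extends to $B^+=B\cup_\alpha S_2$, where $S_2$ has finite type and at least two punctures, and that (2) holds for $B^+$.
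\end{theorem}

\subsection{The junction of two surfaces}\label{sub:junction}

Let $S_\pm$, $H_\pm$ and $\Gamma$ be as in Lemma~\ref{lem:intersection}, and put $\Lambda_\pm=\Lambda(H_\pm)$. Assume that $\Lambda_-$ \emph{crosses} $\Lambda_+$, meaning that it meets both components of $S^2\setminus\Lambda_+$.

Then $\Lambda(\Gamma)$ is a nonempty proper closed subset of both Jordan curves. So $\Gamma$ is nontrivial and has infinite index in $H_\pm$. Let $Z_\pm\to S_\pm$ be the corresponding covers. The set $\Omega=S^2\setminus\Lambda(\Gamma)$ is connected, so $\Omega/\Gamma$ is a closed connected surface. The arcs forming $\Lambda_\pm\setminus\Lambda(\Gamma)$ project to disjoint simple closed curves in $\Omega/\Gamma$. There is one \emph{positive} curve for each funnel of $Z_+$ and one \emph{negative} curve for each funnel of $Z_-$.

Cut $\Omega/\Gamma$ along all these curves. Each component has a type $ll$, $lr$, $rl$ or $rr$. The first letter records whether its preimage lies to the left or right of $\Lambda_+$, and the second does the same for $\Lambda_-$. The \emph{junction} $Q$ is the disjoint union of the components of types $ll$ and $rr$. Crossing a curve changes exactly one letter, so each curve appears exactly once in $\partial Q$. Every component of $Q$ has boundary, and none is a disc, since the curves represent nontrivial elements of $\Gamma$.

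\begin{lemma}\label{lem:mixed}
Some component of $Q$ has both a positive and a negative boundary curve.
\end{lemma}

\begin{proof}
The types $lr$ and $rl$ both occur, because $\Lambda_-$ has arcs on both sides of $\Lambda_+$. Since $\Omega/\Gamma$ is connected, a chain of adjacent components leads from one of these types to the other. Its members alternate between $Q$ and the complement of $Q$. So some component of $Q$ has a neighbor of type $lr$ and a neighbor of type $rl$. It meets one of them along a positive curve and the other along a negative curve.
\end{proof}

Each arc is the ideal boundary of a half-plane in $\widetilde S_\pm$ covering a funnel. Identify the arc with the geodesic boundary of this half-plane by orthogonal projection. This attaches all the funnels of $Z_+$ and $Z_-$ to $\partial Q$, and produces a surface $Q(\infty)$. We write $Q(R)$ for the union of $Q$ with the collars of width $R$ in the funnels.

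Orient the components of type $ll$ as subsets of $S^2$, and those of type $rr$ in the opposite way. The boundary orientations then agree with the orientations of $\Lambda_\pm$. Hence the orientations of the funnels extend over $Q(\infty)$. We extend their metrics by any Riemannian metric on $Q$ that matches along the boundary.

The half-planes map $\Gamma$-equivariantly to $\E$. As $\E$ is contractible, these maps extend equivariantly over the preimage of $Q$ in $\Omega$. We fix such an extension. It defines a map $Q(\infty)\to\M$ that agrees with $Z_\pm\to\M$ on the funnels.

\begin{proposition}\label{prop:junction}
The developing map of each component of $Q(\infty)$ is a quasi-isometric embedding.
\end{proposition}

The proof is in Appendix~\ref{app}.

\subsection{Construction of the branched surface}

\begin{lemma}\label{lem:generators}
There are a closed quasi-Fuchsian surface $S_0$ of genus at least $3$, with limit set $\Lambda$, and generators $x_1,\dots,x_s$ of $G$ such that each $x_i\Lambda$ crosses $\Lambda$.
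\end{lemma}

\begin{proof}
By Moore's ergodicity theorem, some round circle $O$ has dense $G$-orbit in the space of circles. Given $x\in G$, we can therefore choose $y\in G$ so that $yO$ meets both $O$ and $xO$ transversally. Then $x=y\cdot y^{-1}x$, and each factor moves $O$ to a circle crossing $O$. Since $G$ is finitely generated, it has generators $x_1,\dots,x_s$ such that $x_iO$ crosses $O$.

Apply Theorem~\ref{ubiquity} to the two discs complementary to a thin annulus around $O$. The resulting limit set $\Lambda$ is Hausdorff close to $O$. If the annulus is thin enough, each $x_i\Lambda$ meets both discs, and so crosses $\Lambda$. A finite cover has the same limit set and genus at least $3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:branched}]
Take $S_0$ and $x_i$ from Lemma~\ref{lem:generators}. Let $H_0<G$ be the group of $S_0$, let $f\from\H^2\to\E$ be the equivariant lift of $S_0\to\M$, and let $\alpha\subset S_0$ be an oriented nonseparating simple closed geodesic.

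Let $Q_i$ be the junction of two copies of $S_0$, with groups $H_0$ and $x_iH_0x_i^{-1}$ and equivariant maps $f$ and $x_if$. Denote the two associated covers of $S_0$ by $Z_{i,\pm}$. Fix a large $R$, to be specified in Appendix~\ref{app}. Apply Lemma~\ref{lem:cover} to all the $Z_{i,\pm}$ and to $\H^2/\langle\alpha\rangle$, obtaining $\widehat S\to S_0$.

For each $i$, remove from $\widehat S$ the $R$-neighborhoods of the cores of $Z_{i,+}$ and $Z_{i,-}$, and put $Q_i(R)$ in their place. Call the result $S_1$. It is a closed oriented surface of negative Euler characteristic. It maps to $\M$, because the given maps agree on the collars. The complement of the cores in $\widehat S$ is connected, so $S_1$ is connected and the core of $\H^2/\langle\alpha\rangle$ does not separate it. Identify this core with $\alpha$ to get $B\to\M$.

The image of $\theta$ contains $H_0$. By Lemma~\ref{lem:mixed}, there is a based loop in $S_1$ that enters $Q_i$ through a positive curve, leaves through a negative curve, and otherwise avoids all junctions. Lift it to $\E$. The lift first follows $f$, then crosses the translate of the junction by some $u\in H_0$, and then follows $ux_if$ to a lift of the basepoint. So the loop represents $ux_iu'$ for some $u'\in H_0$. Hence the image of $\theta$ contains every $x_i$, which proves (1).

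Suppose that $G$ is not cocompact. Approximating a round circle that meets both sides of $\Lambda$, Theorem~\ref{ubiquity} gives a cusped quasi-Fuchsian surface $W$ whose limit set crosses $\Lambda$. Passing to a finite cover, we may assume that $W$ has at least two cusps. Let $Q_0$ be the junction of $S_0$ and $W$, with covers $Z_{0,\pm}$. Apply Lemma~\ref{lem:cover} over $S_0$ to $Z_{0,+}$ and $\H^2/\langle\alpha\rangle$, and over $W$ to $Z_{0,-}$. Joining the two resulting covers by $Q_0(R)$ gives a surface $S_2$. By Lemma~\ref{lem:mixed}, $S_2\setminus\alpha$ is connected. This defines $B^+$.

Property (2), for both $B$ and $B^+$, is proved in Appendix~\ref{app}.
\end{proof}

\section{Construction of the closed surfaces}\label{sec:closed}

In this section we prove Theorem~\ref{main2}. Each surface has two parts. The first has size $O(m)$, and turns a single coincidence between two lifts of a circle into surjectivity. The second is a cover with monodromy containing $\Alt(k)$, and supplies the coincidence.

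\subsection{The fixed part}

Let $B'\to B$ be a connected cover of degree $m$. We call the components of the preimage of $\alpha$ the \emph{circles} of $B'$. Cutting along them divides $B'$ into \emph{pieces}, each a connected finite cover of $U_0$ or $U_1$. Each circle is identified with two left and two right boundary components of pieces.

\begin{lemma}\label{lem:fixed}
For each circle $c$ of $B'$ there is a compact connected surface $T_0$ carried by $B$, with a lift $T_0\to B'$, such that:
\begin{enumerate}
\item $\chi(T_0)=10m\chi(B)$, and $\partial T_0$ consists of two left circles $c^1,c^2$ and two right circles, all mapping homeomorphically to $c$;
\item if $B''\to B'$ is a cover and a lift $j\from T_0\to B''$ agrees on $c^1$ and $c^2$, both identified with $c$, then $B''\to B'$ has a section.
\end{enumerate}
\end{lemma}

\begin{proof}
Every piece $e$ has positive genus. So there is an epimorphism $\pi_1(e)\to(\Z/5)^2$ that kills the boundary curves. Its coordinates define covers $e^1,e^2$ of degree five. The groups $\pi_1(e^1)$ and $\pi_1(e^2)$ are distinct normal subgroups of prime index, so together they generate $\pi_1(e)$.

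For a boundary component $b$ of $e$ and $i\in\{1,2\}$, let the \emph{slot} $(b,i)$ be the set of five lifts of $b$ to $e^i$. Over each circle of $B'$ there are four left slots and four right slots. For each of the sixteen pairs, glue a member of the left slot to a member of the right slot, using no member twice. The result is connected because $B'$ is, and one member of every slot is still free.

Choose a left boundary component $b_0$ over $c$, and let $c^i$ be the free member of $(b_0,i)$. Leave $c^1$, $c^2$ and two right circles over $c$ unglued. Over each circle, glue the other free left members to the other free right members in any way. This defines $T_0$, and (1) is clear.

Let $j$ be as in (2). Call a piece $e$ \emph{settled} if there is a lift $s_e\from e\to B''$ through which both $j|_{e^1}$ and $j|_{e^2}$ factor. Suppose that $j$ agrees on a member of $(b,1)$ and a member of $(b,2)$, for some $b\subset\partial e$. Then at a common point of $B''$, all loops of $\pi_1(e^1)$ and of $\pi_1(e^2)$ lift to loops. Hence so do all loops of $\pi_1(e)$, and $e$ is settled by uniqueness of lifts. In particular, the piece containing $b_0$ is settled.

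Now let $e$ be settled, and let $b\subset\partial e$ and $b'\subset\partial e'$ lie on opposite sides of one circle. The slot $(b,1)$ is glued to both $(b',1)$ and $(b',2)$, and $j$ equals $s_e|_b$ on all its members. So $e'$ is settled, and $s_{e'}|_{b'}=s_e|_b$. Since $B'$ is connected and every circle has pieces on both sides, all pieces are settled. The maps $s_e$ agree along the circles and form a section.
\end{proof}

\subsection{Closing up}

\begin{proof}[Proof of Theorem~\ref{main2}]
Put $c_0=1+5|\chi(B)|$, and let $B'$ be the cover of $B$ corresponding to $\theta^{-1}(G_1)$. It has degree $m$, and $\theta(\pi_1(B'))=G_1$. Let $c$ be the circle through the basepoint, and let $S'$ be the component of the preimage of $S_0$ containing $c$. The genus $h$ of $S'$ satisfies $3\le h\le c_0m$. The curve $c$ does not separate $S'$, since its image in $H_1(S_0)$ is nonzero.

Let $U$ be $S'$ cut along $c$, and put $P=\pi_1(U)$. As $S'$ is quasi-Fuchsian, $\theta$ identifies $P$ with a subgroup of $G_1$. For an admissible $\sigma\from\pi_1(S')\to\Sym(k)$, put $P_\sigma=P\cap\ker\sigma$. Lemma~\ref{lem:count} gives the required number of these subgroups.

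In the $k$-sheeted cover of $S'$ with monodromy $\sigma$, the curve $c$ has two lifts of degree one. Cut along these two lifts, and glue the four resulting boundary circles to $\partial T_0$, left to right. We obtain a closed connected surface $T_\sigma$, carried by $B$ and mapping to $B'$. Its genus is
\[
k(h-1)+5m|\chi(B)|+1\le k(h-1)+c_0m .
\]
Base $T_\sigma$ at a point over the basepoint of $B'$. By Theorem~\ref{thm:branched}, its group is a quasi-Fuchsian surface subgroup $H_\sigma<G_1$.

Let $N\lhd G_1$ satisfy $N\cap P\not\subset P_\sigma$. Then $\sigma(N\cap P)$ is a nontrivial normal subgroup of $\sigma(P)$. It therefore contains $\Alt(k)$ and is transitive. Let $B''\to B'$ be the connected cover corresponding to $\theta^{-1}(H_\sigma N)$, and let $j\from T_\sigma\to B''$ be the based lift.

The $k$-sheeted cover $U_\sigma\to U$ with monodromy $\sigma|_P$ maps naturally to $T_\sigma$. By transitivity, any two points in a fiber of $U_\sigma\to U$ are joined by a path that projects to a loop representing an element of $N$. Since $N$ is normal, every lift of such a loop to $B''$ is closed. So $j|_{U_\sigma}$ factors through $U$.

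The circles $c^1$ and $c^2$ are glued to two lifts of the right boundary circle of $U$. Hence $j$ agrees on them. By Lemma~\ref{lem:fixed}, the connected cover $B''\to B'$ has a section. It is therefore trivial, which means that $H_\sigma N=G_1$.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{sections}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Theorem~\ref{main2} to $G_1=\rho^{-1}(A)$ and $N=\ker\rho$. Put $C=2c_0k_0\ge12c_0$, and for $g\ge Cm$ set
\[
k=\Big\lfloor\frac{g-c_0m}{h-1}\Big\rfloor,\qquad t=\frac{g}{6c_0m}\ge2 .
\]
Then $k\ge g/(c_0m)-2\ge3t\ge k_0$ and $k(h-1)\ge g-2c_0m$. All the $H_\sigma$ have genus at most $g$. Since $t^{4c_0m}\le e^{4c_0mt}=e^{2g/3}\le2^{2g}$, the number $J$ of subgroups $P_\sigma$ satisfies
\[
J\ge(k/3)^{2k(h-1)}\ge t^{2g-4c_0m}\ge(t/2)^{2g}\ge\Big(\frac g{Cm}\Big)^{2g}.
\]

Suppose that no $H_\sigma$ maps onto $A$. Then every $P_\sigma$ contains $N\cap P$. So $\rho(P)<A$ has $J$ distinct normal subgroups with quotient $\Alt(k)$ or $\Sym(k)$. Lemma~\ref{lem:hall} gives $\log|A|>J$, contrary to the hypothesis.
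\end{proof}

\begin{proof}[Proof of Theorem~\ref{sections}]
Take $k=\max(n,k_0)$ and any one of the groups $H_\sigma$. Its genus is $O(mn)$. If it does not surject onto $G_1/N$, then the image of $P$ in $G_1/N$ maps onto $P/P_\sigma$. So $G_1/N$ involves $\Alt(n)$.
\end{proof}

\begin{remark}\label{rem:linear}
A finite-index subgroup of $G$ maps onto a nonabelian free group \cite{Ago13,Wis21}. So there are $\delta>0$ and subgroups $G_1$ of arbitrarily large index $m$ with $\dim H_1(G_1;\Z/2)\ge\delta m$. Let $F$ be the quotient of $G$ by the normal core of the kernel of $G_1\to H_1(G_1;\Z/2)$, and let $A$ be the image of $G_1$. Any surface group mapping onto $A$ has genus at least $\delta m/2$. On the other hand $\log|A|=O(m^2)$, so Theorem~\ref{main} gives genus $O(m)$. We do not claim that Theorem~\ref{main} is optimal for every pair $(m,|A|)$.
\end{remark}

\section{Proof of Theorem \ref{lower}}\label{sec:lower}

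We defeat each surface subgroup by its own permutation representation, and bound the sum of the degrees. In this section $C$ denotes constants depending only on $G$.

Fix a $G$-invariant family of open horoballs with disjoint closures whose complement $\Theta$ is cocompact and contains $o$. If $G$ is cocompact, then $\Theta=\H^3$. Write $d_\Theta$ for the path metric of $\Theta$, and $\hgt(p)=d(p,\Theta)$ for the height of $p\in\H^3$. Horoball stabilizers are Euclidean crystallographic groups, so for all $p,q\in\H^3$,
\begin{equation}\label{eq:lattice}
\#\{y\in G: d(p,yq)\le4\}\le Ce^{2\hgt(p)} .
\end{equation}

By \cite{Ago13} and \cite[Theorem~17.14]{Wis21}, there is a torsion-free normal subgroup $G'\lhd G$ of finite index that acts freely and cocompactly on a CAT(0) cube complex $X$, such that $X/G'$ has a local isometry to the Salvetti complex of a right-angled Artin group. Fix a finite generating set $\mathcal S$ of $G'$. Choose $r_0$ so that every point of $\Theta$ is within $d_\Theta$-distance $r_0$ of $G'o$, and put
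\[
r=r_0+\max_{s\in\mathcal S}d_\Theta(o,so).
\]

Write $\CH(H)$ for the convex hull of $\Lambda(H)$. Let $\mathcal H_g$ be the set of surface subgroups $H<G$ of genus at most $g$, without parabolics, such that $d(o,\CH(H))\le r$. Its elements are subgroups, so a conjugacy class with a large convex core is counted many times.

\subsection{Counting based surface subgroups}

We use the filling theorem of Thurston and Canary in the following form.

\begin{theorem}[\cite{Thu79,Can96,CM96}]\label{filling}
Let $H$ be a Kleinian closed surface group without parabolics, and let $p\in\CH(H)$. There are a cocompact Fuchsian action of $H$ on $\H^2$ and an equivariant $1$-Lipschitz map $\phi\from\H^2\to\H^3$ whose image comes within distance $1$ of $p$.
\end{theorem}

This form is obtained from the references as follows. For points near the boundary of the convex core, use the boundary itself, which is a pleated surface. There are simplicial hyperbolic surfaces arbitrarily close to each boundary component \cite{CM96} and arbitrarily far out in each degenerate end \cite{Bon86,Can96}. Canary's interpolation joins them by a continuous family, which covers every point between them. Finally, by Ahlfors's lemma~\cite{Ahl38}, each such surface is $1$-Lipschitz for the hyperbolic metric in its conformal class. See also \cite{Bro03}.

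\begin{lemma}\label{lem:height}
Let $H<G$ have genus at most $g$, let $\phi$ be as in Theorem~\ref{filling}, and let $u$ be the function induced by $\hgt\circ\phi$ on $\Sigma=\H^2/H$. Then $e^u\le4g$ and $\int_\Sigma u\le4\pi g$. Consequently $e^{\hgt}\le11g$ on $\CH(H)$.
\end{lemma}

\begin{proof}
Let $V$ be one of the horoballs. Its stabilizer in $H$ is trivial, so $\phi^{-1}(V)$ injects into $\Sigma$. This set contains the $t$-neighborhood of its subset $\{u>t\}$. A point with $u>t$ is therefore the center of an embedded disc of radius $t$. Comparing areas gives $\cosh t\le2g-1$, so $e^u\le4g$.

In $\H^2$ perimeter is at least area, so passing to the $t$-neighborhood of an open set multiplies its area by at least $e^t$. Summing over the $H$-orbits of horoballs gives $\Area\{u>t\}\le e^{-t}\Area(\Sigma)$. Now integrate in $t$. The last assertion follows from Theorem~\ref{filling}, since $4e<11$.
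\end{proof}

\begin{proposition}\label{prop:count}
We have $|\mathcal H_g|\le(Cg)^{2g}$.
\end{proposition}

\begin{proof}
It suffices to count the subgroups of genus exactly $g$. Fix $0<\epsilon<1$ such that every loxodromic element of $G$ has translation length at least $10\epsilon$. Fix also a maximal $1$-separated subset $\mathcal N\subset\H^3$.

For $H\in\mathcal H_g$, choose $\phi$ and $\tilde p_1\in\H^2$ with $d(\phi(\tilde p_1),o)\le r+1$. The surface $\Sigma=\H^2/H$ has systole at least $10\epsilon$. Extend the image of $\tilde p_1$ to a maximal $\epsilon$-separated set $p_1,\dots,p_n$ in $\Sigma$. The discs of radius $\epsilon/2$ about these points are disjoint. So $n\le Cg$, and $\sum u(p_i)\le Cg$ by Lemma~\ref{lem:height}.

The cell decomposition dual to the Voronoi cells of the $p_i$ has bounded valence and edges of length at most $2\epsilon$. Choose a spanning tree $\mathcal T$, and then a spanning tree of the dual graph disjoint from $\mathcal T$. Exactly $2g$ edges are neither in $\mathcal T$ nor crossed by the dual tree. Together with $\mathcal T$, they determine generators of $H$.

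Lift $\mathcal T$ to $\H^2$ starting at $\tilde p_1$, and renumber its vertices $\tilde p_i$ in depth-first order. Choose $q_i\in\mathcal N$ within distance $1$ of $\phi(\tilde p_i)$. Then $\sum\hgt(q_i)\le Cg$, and $d(q_i,q_j)\le4$ for neighbors in $\mathcal T$. The generator $y$ given by an edge from $p_i$ to $p_j$ satisfies $d(q_i,yq_j)\le4$.

We now count these data in three steps.
\begin{enumerate}
\item There are at most $4^n$ rooted plane trees with $n$ vertices. There are boundedly many choices for $q_1$, and for each other $q_i$ given its parent. So there are at most $C^g$ sequences $(q_i)$.
\item The set of $2g$ pairs $(i,j)$ can be chosen in at most $n^{4g}/(2g)!\le(Cg)^{2g}$ ways.
\item Each index occurs in boundedly many of the pairs. By \eqref{eq:lattice}, the generators can then be chosen in at most $C^{2g}\exp\big(C\sum\hgt(q_i)\big)$ ways, which is at most exponential in $g$.
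\end{enumerate}
The generators determine $H$, and the bound follows.
\end{proof}

\subsection{Separating one surface subgroup}

Let $H<G$ be a surface subgroup of genus at most $g$ without parabolics. Let $v(H)$ be the number of its conjugates that belong to $\mathcal H_g$. Since $\CH(H)$ meets $\Theta$, we have $v(H)\ge1$.

\begin{proposition}\label{prop:separate}
There is a subgroup $K<G$ of index at most $C^gv(H)$ such that $H$ does not surject onto the image of $G$ in $\Sym(G/K)$.
\end{proposition}

\begin{proof}
If $H$ is not quasi-Fuchsian, it is a virtual fiber group \cite{Bon86,Can96}. Then $\CH(H)=\H^3$, so $v(H)$ is the index of the normalizer $N_G(H)$. If $N_G(H)\ne G$, take $K=N_G(H)$. Otherwise $G/H$ is infinite and virtually cyclic, so $H$ lies in a subgroup $K$ of index two.

Assume from now on that $H$ is quasi-Fuchsian, and put $H'=H\cap G'$. After conjugating, we may suppose that $d_\Theta(o,\CH(H)\cap\Theta)\le r_0$. Fix a vertex $x_0\in X$, and define the $H'$-invariant set
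\[
Z=\{\gamma x_0:\gamma\in G',\ d_\Theta(\gamma o,\CH(H)\cap\Theta)\le r\}.
\]
It contains $x_0$ and $\mathcal Sx_0$. If $\gamma x_0\in Z$, then $\gamma^{-1}H\gamma\in\mathcal H_g$. Hurwitz's bound, applied to the conformal boundary, gives $[N_G(H):H]\le168g$. So $Z$ consists of at most $168g\,v(H)$ orbits of $H'$.

\smallskip
\noindent\textbf{Step I.} \emph{Every combinatorial geodesic $\beta$ with endpoints in $Z$ stays within $Cg$ of $Z$.}

Fix, independently of $H$, a constant $L\ge1$ and an equivariant $L$-Lipschitz map $\iota\from X^{(1)}\to\Theta$ such that $\iota(x_0)=o$ and $d_X(x,x')\le L\,d_\Theta(\iota x,\iota x')+L$. The endpoints of $\iota\beta$ are within $r$ of two points of $\CH(H)\cap\Theta$. Let $\eta$ be the hyperbolic segment joining these two points. By Lemma~\ref{lem:height}, $e^{\hgt}\le\kappa:=11g$ on $\eta$. Define $D$ by $\cosh D=2L^2\kappa+\cosh r$, so that $D>r$ and $e^D\le Cg$.

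Let $\psi\from\H^3\to\Theta$ push each horoball orthogonally onto its boundary. It multiplies length elements by at most $e^{\hgt}$. Let $\pi\from\H^3\to\eta$ be the nearest point projection. At distance at least $D$ from $\eta$, it divides length elements by at least $\cosh D$. If $y\in\Theta$ and $d(y,\eta)\le D$, then applying $\psi$ to $[y,\pi y]$ shows that $d_\Theta(y,\psi\pi y)\le e^D$.

Consider a maximal subpath of $\beta$ whose image stays at distance at least $D$ from $\eta$. Let $\ell$ be its length and $y,y'$ the images of its endpoints. Then
\[
d_\Theta(y,y')\le2e^D+\frac{\kappa L\ell}{\cosh D}\le2e^D+\frac\ell{2L}.
\]
Since $\ell\le L\,d_\Theta(y,y')+L$, we get $\ell\le4Le^D+2L\le Cg$.

So each point of $\beta$ is within $Cg$ of a point whose image $y$ satisfies $d(y,\eta)\le D$. The map $\psi$ sends each excursion of $\eta$ into a horoball to a path of length at most $2\kappa$. Hence $d_\Theta(y,\eta\cap\Theta)\le e^D+2\kappa$. Finally, $\eta\cap\Theta$ lies within $d_\Theta$-distance $r_0$ of $\iota(Z)$. This completes Step I.

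\smallskip
\noindent\textbf{Step II.} \emph{The cubical convex hull $Y$ of $Z$ lies within $Cg$ of $Z$.}

This is Haglund's theorem \cite[Theorem~2.28]{Hag08}; we recall the argument to get linear dependence. Let $y$ be a vertex of $Y$, and let $z\in Z$ be a nearest point, at distance $n>0$. Pairwise crossing families of hyperplanes have at most $\dim X$ members. So among the $n$ hyperplanes separating $z$ from $y$, there is a nested chain with at least $n/\dim X$ members.

As $y\in Y$, some $z'\in Z$ lies on the same side as $y$ of the whole chain. The median $\mu$ of $z,z',y$ is then separated from $z$ by the chain. Since $\mu$ lies on a geodesic from $z$ to $y$, we have $d(\mu,Z)=d(\mu,z)\ge n/\dim X$. Since it also lies on a geodesic from $z$ to $z'$, Step I gives $n\le Cg$.

\smallskip
\noindent\textbf{Step III.} \emph{Construction of $K$.}

Balls in $X$ grow at most exponentially, so $Y/H'$ has at most $C^gv(H)$ vertices. It maps to the Salvetti complex by a local isometry. By canonical completion \cite{HW08}, it embeds in a cover of the Salvetti complex whose degree equals its number of vertices; see \cite[Lemma~2.8]{BHP15}.

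Let $K<G'$ consist of the elements whose lifts at the base vertex of this cover are closed. Then $H'<K$ and $[G:K]\le C^gv(H)$. Choose $s\in\mathcal S\setminus H'$. A path in $Y$ from $x_0$ to $sx_0$ does not close up in $Y/H'$, so $s\notin K$.

Let $N\subset K$ be the kernel of the action of $G$ on $G/K$. If $HN=G$, then $H'N=G'$, because $N\subset G'$. This would force $K=G'$, contradicting $s\notin K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
Choose one $H$ from each conjugacy class of surface subgroups of genus at most $g$ without parabolics. Let $K_H$ be given by Proposition~\ref{prop:separate}. By Proposition~\ref{prop:count}, the disjoint union of the sets $G/K_H$ has cardinality
\[
n\le C^g\sum_Hv(H)=C^g|\mathcal H_g|\le(C'g)^{2g}.
\]
Let $F$ be the image of $G$ in the symmetric group of this union. No conjugate of any $H$ surjects onto $F$, and $\log|F|\le\log n!\le(C''g)^{2g}$.
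\end{proof}

\begin{proof}[Proof of Corollary~\ref{asymptotic}]
Put $\lambda=\log\log N$. For large $g$, Theorem~\ref{main} gives $g_G(N)\le g$ when $\lambda\le2g\log(g/C)$, and Theorem~\ref{lower} gives $g_G(N)>g$ when $\lambda\ge2g\log(Cg)$. Fix $0<\delta<\frac12$. For large $N$, the first condition holds with $g=\lfloor(\frac12+\delta)\lambda/\log\lambda\rfloor$ and the second with $g=\lfloor(\frac12-\delta)\lambda/\log\lambda\rfloor$.
\end{proof}

\section{Surfaces with accidental parabolics}\label{sec:par}

When $G$ has cusps, a parabolic element of $\ker\rho$ can supply the coincidence required by Lemma~\ref{lem:fixed}, at no cost in genus.

\begin{proof}[Proof of Theorem~\ref{parabolic}]
\textbf{Step I.} We build a closed surface whose group maps onto $G$.

Take $B^+$ from Theorem~\ref{thm:branched}, and $T_0$ from Lemma~\ref{lem:fixed} with $B'=B$. Attach to $\partial T_0$ two copies $U^1,U^2$ of $S_2$ cut along $\alpha$, with $U^i$ glued to $c^i$. The result is carried by $B^+$, so it is a cusped quasi-Fuchsian surface. Let $T_1$ be the compact surface obtained by truncating its cusps. If $d_1,\dots,d_\ell$ are the truncation circles of $S_2$, where $\ell\ge2$, then $\partial T_1$ consists of their copies $d_a^i\subset U^i$.

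Let $\overline T_1$ be a copy of $T_1$ with the opposite orientation. For $i=1,2$, join $d_1^i$ to $\bar d_1^{\,i}$ by an annulus, and for $a\ge2$ join $d_a^i$ to $\bar d_a^{\,3-i}$. We obtain a closed connected orientable surface $T$, whose genus we call $g_0$. Collapsing each annulus onto its circle $d_a$ defines a map $T\to B^+$, and so a homomorphism $\theta_0\from\pi_1(T)\to G$.

Choose paths $\omega_1,\omega_2$ in $S_2$ cut along $\alpha$, running from a point of its right circle to $d_1,d_2$. In $T$, follow $\omega_1$ in $U^1$, then $\omega_1^{-1}\omega_2$ in $\overline U{}^1$, and then $\omega_2^{-1}$ in $U^2$, crossing the annuli in between. This path joins $c^1$ to $c^2$ and maps to a null-homotopic loop. So every lift of $T$ to a cover of $B^+$ agrees on $c^1$ and $c^2$.

Apply this to the cover corresponding to the preimage in $\pi_1(B^+)$ of $\theta_0(\pi_1(T))$. By Lemma~\ref{lem:fixed}, that cover has a section over $B$. As $\pi_1(B)$ maps onto $G$, it follows that $\theta_0$ is surjective.

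\smallskip
\noindent\textbf{Step II.} We make the homomorphism injective without changing its image in a given finite quotient $\rho\from G\to F$.

Each circle $d_a$ represents a parabolic element $y_a$. Choose a parabolic $t_a\in G$ with $\langle y_a,t_a\rangle\cong\Z^2$, and represent this group by a torus mapping to $\M$ and containing $d_a$. Let each annulus wind $n$ times around its torus. This defines $\theta_n\from\pi_1(T)\to G$. Each crossing of an annulus now inserts a conjugate of some $t_a^{\pm n}$. So $\rho\theta_n=\rho\theta_0$ whenever $|F|$ divides $n$. It remains to show that $\theta_n$ is injective for all large $n$.

Consider the Bass--Serre tree dual to the annuli. The stabilizer of a vertex $v$ maps isomorphically onto a conjugate of the quasi-Fuchsian group of $T_1$. Let $\Lambda_v$ be its limit set. Each edge $e$ at $v$ determines a parabolic point $p_e\in\Lambda_v$.

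Lift small disjoint neighborhoods of the punctures of the conformal boundary, chosen once for the group of $T_1$. This gives sets $O_{v,e}\subset S^2\setminus\Lambda_v$, each a union of two open round discs tangent at $p_e$. For fixed $v$ they are pairwise disjoint. If $p_e$ is placed at $\infty$, then $\C\setminus O_{v,e}$ is a strip parallel to the translation of the edge group.

Let $e$ join $v$ to $w$. The two strips for $e$ are parallel, and their relative position differs from that for $\theta_0$ by $t_a^{\pm n}$, which is transverse to them. There are finitely many orbits of edges. So for large $n$ the two strips are disjoint for every edge, that is,
\[
S^2\setminus O_{w,e}\subset O_{v,e}\cup\{p_e\}.
\]
It follows that $\Lambda_w\setminus\{p_e\}\subset O_{v,e}$, and that $O_{w,e'}\subset O_{v,e}$ for every other edge $e'$ at $w$.

Now let $v'\ne v$ be any vertex, and let $e$ be the first edge from $v$ toward $v'$. By induction along the path, all but one point of $\Lambda_{v'}$ lies in $O_{v,e}$. So $\Lambda_{v'}\ne\Lambda_v$. Hence every element of $\ker\theta_n$ fixes $v$, and is therefore trivial.
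\end{proof}

\appendix

\section{Incompressibility of the carried surfaces}\label{app}

\subsection{The geometry of a junction}

\begin{proof}[Proof of Proposition~\ref{prop:junction}]
We use the notation of Section~\ref{sub:junction}. Write $a\preceq b$ if $a\le Lb+L$ for a constant $L$ depending only on the junction.

The compact set $\Lambda_+\cup\Lambda_-$ is connected, so the components of its complement are simply connected. The universal cover of a component of $Q(\infty)$ therefore consists of one such component $\Delta$, taken with its boundary arcs, and a half-plane attached along each arc. Distinct arcs give distinct half-planes of $\widetilde S_+\sqcup\widetilde S_-$.

Let $\phi$ be the developing map. It equals $\phi_\pm$ on the half-planes, and the stabilizer of $\Delta$ in $\Gamma$ acts cocompactly on $\Delta$. So $d(\phi p,\phi q)\preceq d(p,q)$. The stabilizer is a finitely generated subgroup of the closed surface group $H_+$, hence undistorted. So $\phi|_\Delta$ is a quasi-isometric embedding for the path metric $d_\Delta$.

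We must show that $d(p,q)\preceq d(\phi p,\phi q)$. This is clear when $p$ and $q$ lie in one half-plane, so assume they do not. Let $\widetilde K_\pm\subset\widetilde S_\pm$ be the preimage of the core of $Z_\pm$. Then $\phi_\pm(\widetilde K_\pm)$ is at finite Hausdorff distance from $\Gamma o$. We claim that the segment $[\phi p,\phi q]$ passes at bounded distance from $\Gamma o$. There are three cases.
\begin{enumerate}
\item If $p$ or $q$ lies in $\Delta$, its image is itself near $\Gamma o$.
\item If $p$ and $q$ lie in two half-planes of the same $\widetilde S_\pm$, the geodesic of $\widetilde S_\pm$ joining them meets $\widetilde K_\pm$. The claim follows from the Morse lemma.
\item Otherwise, say $p\in\widetilde S_+$ and $q\in\widetilde S_-$. Some point of $[\phi p,\phi q]$ is close to both $[o,\phi p]$ and $[o,\phi q]$. It is then at bounded distance from both $\phi_+(\H^2)$ and $\phi_-(\H^2)$, and Lemma~\ref{lem:intersection} applies.
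\end{enumerate}

Let $p',q'$ be nearest points of $\Delta$ to $p,q$. Since $\phi_\pm$ are quasi-isometric embeddings, $d(p,p')\preceq d(\phi p,\Gamma o)$, and similarly for $q$. By the claim,
\[
d(p,p')+d(q,q')\preceq d(\phi p,\phi q).
\]
Therefore
\[
d_\Delta(p',q')\preceq d(\phi p',\phi q')\preceq d(p,p')+d(\phi p,\phi q)+d(q,q')\preceq d(\phi p,\phi q).
\]
Adding the two estimates proves the proposition.
\end{proof}

\subsection{From local to global}

We use the following fact \cite[Chapter~3, Th\'eor\`eme~1.4]{CDP90}. For every $L$ there are $R$ and $L'$ such that a path in $\H^3$ is an $(L',L')$-quasigeodesic whenever its restrictions to parameter intervals of length at most $R$ are $(L,L)$-quasigeodesics.

\begin{proof}[Proof of Theorem~\ref{thm:branched}(2)]
Choose $L$ so that the developing maps of $S_0$, of $W$ if it is present, and of all components of all $Q_i(\infty)$ are $(L,L)$-quasi-isometric embeddings. These finitely many surfaces were fixed before $R$. We take $R$ to be the constant associated to $L$ above.

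Let $T$ be a connected surface without boundary carried by $B$ or $B^+$, with the pulled back metric. This metric is complete, and is bi-Lipschitz to a hyperbolic metric of finite area. Since $Q_i(R)$ is disjoint from $\alpha$, its preimage in $T$ is a finite cover of $Q_i(R)$. Outside the preimages of the $Q_i$, the map $T\to\M$ factors through a local isometry to $S_0$ or $W$. This remains true along the gluing circles, because left is always glued to right.

Let $\tau$ be a geodesic segment of length at most $R$ in $\widetilde T$. If $\tau$ avoids the preimages of the $Q_i$, it projects to a geodesic path in $S_0$ or $W$. So it develops to an $(L,L)$-quasigeodesic.

Otherwise $\tau$ stays in a cover of some $Q_i(R)$. Homotopies lift to that cover, so the projection of $\tau$ is shortest in its homotopy class in $Q_i(R)$, relative to the endpoints. There is a $1$-Lipschitz retraction $Q_i(\infty)\to Q_i(R)$, so the projection is also shortest in its homotopy class in $Q_i(\infty)$. It therefore lifts to a geodesic in the universal cover, and again $\tau$ develops to an $(L,L)$-quasigeodesic.

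By the choice of $R$, every geodesic of $\widetilde T$ develops to an $(L',L')$-quasigeodesic. Hence the developing map of $T$ is a quasi-isometric embedding, and $T$ is quasi-Fuchsian.
\end{proof}

\end{document}
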